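\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hE}{\hat E}
\newcommand{\hH}{\hat H}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}

\title[Regularity of Non-scattering Inhomogeneities]{On the Regularity of Non-scattering Inhomogeneities for the Maxwell Equations}
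\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an electromagnetic inhomogeneity which fails to scatter some time-harmonic wave must have a regular boundary. More precisely, a Lipschitz boundary is $C^{1,\beta}$, smooth, or analytic, according to the regularity of the coefficients, near every point where the incident field is non-degenerate. The permittivity and the permeability may both jump and both be anisotropic, and the signs of the contrasts play no role. For isotropic or non-magnetic media with non-degenerate contrast, one singular boundary point forces every plane wave to scatter at every frequency. For an arbitrary non-scattered incident field, the boundary is regular on an open dense subset, and in general not everywhere. It follows that the shape of an inhomogeneity with nowhere analytic boundary is determined by a single far field pattern. To our knowledge, earlier results of this kind for Maxwell's equations were confined to corners and cones.
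\end{abstract}

\maketitle

\section{Introduction}

Can a penetrable body be invisible to an electromagnetic wave? This question is the origin of the transmission eigenvalue problem, since a frequency at which some incident field produces no scattered field is necessarily a transmission eigenvalue. For Maxwell's equations, Cakoni and Nguyen \cite{CN} proved that these eigenvalues form a discrete set, whatever the signs of the electric and magnetic contrasts. Infinitely many real eigenvalues exist for large classes of media \cite{CGH}, and further spectral results are given in \cite{FN,HM,Vodev}. The spectral theory does not say, however, whether anything is invisible at these frequencies. For that, the background part of an eigenfunction has to continue across the boundary as an incident field. We show that such a continuation forces the boundary to be regular.

We first formulate the problem. Let $\Omega\subset\mR^3$ be a bounded open Lipschitz set with $\mR^3\setminus\bar\Omega$ connected, and let $\nu$ be its outward unit normal. Let $\eps,\mu,\heps,\hmu$ be real, symmetric, bounded, and uniformly elliptic $3\times3$ matrix-valued functions in $\Omega$. For $\omega>0$, the transmission eigenvalue problem is
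\begin{equation}\label{sys}
\left\{\begin{array}{l}\nabla\times E=i\omega\mu H\\[4pt] \nabla\times H=-i\omega\eps E\end{array}\right.\mbox{ in }\Omega,\qquad
\left\{\begin{array}{l}\nabla\times \hE=i\omega\hmu \hH\\[4pt] \nabla\times \hH=-i\omega\heps \hE\end{array}\right.\mbox{ in }\Omega,
\end{equation}
\begin{equation}\label{bdry}
(E-\hE)\times\nu=(H-\hH)\times\nu=0\quad\mbox{on }\partial\Omega .
\end{equation}
For scattering in vacuum one has $\heps=\hmu=I$. An \emph{incident field} is then a non-zero solution $(\hE,\hH)$ of the second system in a connected open set containing $\bar\Omega$. It is \emph{not scattered} if there is $(E,H)\in[L^2(\Omega)]^6$ such that \eqref{sys} and \eqref{bdry} hold. By Rellich's lemma \cite{CK}, this means that the far field pattern vanishes.

We say that a function defined in $\Omega$ is of a given class \emph{near} $x_0\in\partial\Omega$ if it agrees in $\Omega\cap B$ with a function of that class on a ball $B$ centered at $x_0$. Its boundary values are those of the extension. Our main result is the following.

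\begin{theorem}\label{thm-main}
Let $x_0\in\partial\Omega$, $0<\beta<\alpha<1$, and let $(E,H,\hE,\hH)\in[L^2(\Omega)]^{12}$ satisfy \eqref{sys} and \eqref{bdry}. Set
$$
P=(\eps-\heps)\hE,\qquad M=(\mu-\hmu)\hH .
$$
Assume that $\eps,\mu,P,M$ are of class $C^{0,\alpha}$ near $x_0$, and that one of the following conditions holds:
\begin{enumerate}
\item[i)] two of the four vectors $\Re P(x_0)$, $\Im P(x_0)$, $\Re M(x_0)$, $\Im M(x_0)$ are linearly independent;
\item[ii)] $P(x_0)\neq0$, $\mu$ and $M$ are of class $C^{1,\alpha}$ near $x_0$, and $M\cdot\nu=0$ a.e.\ on $\partial\Omega$ near $x_0$;
\item[iii)] $\partial\Omega$ has a tangent plane at $x_0$, and $P\cdot\nu$ or $M\cdot\nu$ is non-zero at $x_0$.
\end{enumerate}
Then $\partial\Omega$ is of class $C^{1,\beta}$ in a neighborhood of $x_0$. If moreover $\eps,\mu,P,M$ are $C^\infty$ (resp.\ real analytic) near $x_0$, then so is $\partial\Omega$.
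\end{theorem}

\begin{remark}\rm
The theorem is local: \eqref{sys} and \eqref{bdry} are only used in a neighborhood of $x_0$. The main instance of ii) is that of non-magnetic media, $\mu=\hmu=I$. Then $M=0$, and the only requirement is $P(x_0)\ne0$.
\end{remark}

In the rest of the introduction, $\heps=\hmu=I$. Incident fields are analytic, so $P$ and $M$ are as regular as the coefficients. Plane waves
$$
\hE=E_0e^{i\omega d\cdot x},\qquad \hH=d\times E_0\,e^{i\omega d\cdot x},\qquad d\in\mathbb S^2,\quad E_0\in\mC^3\setminus\{0\},\quad E_0\cdot d=0,
$$
give a global statement.

\begin{corollary}\label{cor-plane}
Let $\eps,\mu$ be of class $C^{0,\alpha}$ (resp.\ $C^\infty$, resp.\ analytic) near each point of $\partial\Omega$, with $\eps-I$ invertible on $\partial\Omega$. Assume one of the following:
\begin{enumerate}
\item[a)] $\eps$ and $\mu$ are isotropic on $\partial\Omega$, and $\mu\ne I$ at each point of $\partial\Omega$;
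\item[b)] $\mu=I$ near $\partial\Omega$;
\item[c)] the wave is not linearly polarized, i.e., $E_0$ is not a multiple of a real vector.
\end{enumerate}
If the plane wave is not scattered, then the whole of $\partial\Omega$ is of class $C^{1,\beta}$ for all $\beta<\alpha$ (resp.\ $C^\infty$, resp.\ analytic).
\end{corollary}

Case a) contains the media considered in \cite{CN}, for a vacuum background. The next result requires nothing of the incident field.

\begin{theorem}\label{thm-dense}
Let $\eps,\mu$ be $C^\infty$ (resp.\ analytic) near each point of $\partial\Omega$, with $\eps-I$ invertible on $\partial\Omega$. If some incident field is not scattered at some frequency, then $\partial\Omega$ is $C^\infty$ (resp.\ analytic) on a relatively open dense subset.
\end{theorem}

Thus, for analytic coefficients, one nowhere analytic piece of boundary, however small and however smooth, makes the medium scatter every incident field at every frequency. None of its real transmission eigenvalues is then a frequency of invisibility. There is also a consequence for the inverse problem.

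\begin{corollary}\label{cor-unique}
For $j=1,2$, let $\eps_j,\mu_j$ be analytic near each point of $\partial\Omega_j$, with $\eps_j-I$ invertible on $\partial\Omega_j$, and let $\partial\Omega_j$ be nowhere analytic. If the two media produce the same far field pattern for one incident plane wave, then $\Omega_1=\Omega_2$.
\end{corollary}

Two examples show that these conclusions are sharp.

\begin{proposition}\label{pro-sharp}
\begin{enumerate}
\item[a)] If $\partial\Omega$ is $C^\infty$ (resp.\ analytic), then $\Omega$ carries a medium which is $C^\infty$ (resp.\ analytic) on $\bar\Omega$, has $\eps-I$ invertible on $\partial\Omega$, and scatters no incident field.
\item[b)] The cube $(0,\pi)^3$ with $\eps=2I$ and $\mu=I/2$ does not scatter a certain incident field. For this field, $M\cdot\nu=0$ on $\partial\Omega$, and there is an edge point with $P=0$ and $M\ne0$.
\end{enumerate}
\end{proposition}

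By a) and Corollary \ref{cor-plane}, a Lipschitz body can be filled with a smooth medium, with $\eps-I$ invertible on the boundary, that is invisible to a circularly polarized plane wave \emph{if and only if} its boundary is smooth. By b), one non-zero vector is not enough in i), the condition $P(x_0)\neq0$ cannot be dropped from ii), and the exceptional set in Theorem \ref{thm-dense} can contain curves. We do not classify the singularities which can occur at degenerate points, and we do not treat boundaries that are less than Lipschitz.

For the Helmholtz equation, the subject began with the theorem of Bl{\aa}sten, P\"aiv\"arinta, and Sylvester that right corners always scatter \cite{BPS}; see also \cite{EH}. Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} recognized non-scattering as an obstacle problem. They deduced from the theory in \cite{Caf,CKS,KN} that a Lipschitz boundary is regular where the contrast and the incident field do not vanish. When the principal part has a jump, the free boundary problem is of Bernoulli type. Cakoni, Vogelius, and Xiao \cite{CVX} treated this case by a hodograph transform, for $C^{1,\alpha}$ boundaries and under a transversality condition of the kind iii); less regular boundaries are studied in \cite{KSS}. A recent survey is \cite{CVsurvey}. The examples in Proposition \ref{pro-sharp} are electromagnetic versions of known scalar ones, see \cite{CVX}. Corollary \ref{cor-unique} has a counterpart for impenetrable obstacles in \cite{HNS}.

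Much less is known for Maxwell's equations. Liu and Xiao \cite{LX} treated right corners for a class of incident fields. Bl{\aa}sten, Liu, and Xiao \cite{BLX} proved that H\"older continuous non-radiating sources vanish at convex polyhedral corners, and conical points are considered in \cite{DFLY}. These works test the equations with complex geometrical optics solutions in an explicit cone. They do not apply to general Lipschitz singularities, or to a smooth boundary that fails to be analytic. The scalar free boundary theory does not apply directly either. The unknown is a vector field with no sign, and $\eps$ and $\mu$ define two unrelated elliptic operators. Moreover, in case a) of Corollary \ref{cor-plane}, transversality fails at the points of normal incidence, which every closed $C^1$ surface has. Conditions i) and ii) allow such points.

Our analysis rests on the fact that $(E-\hE,H-\hH)$, extended by zero, solves an elliptic system whose source is \emph{linear} in the characteristic function of $\Omega$. Since the solution vanishes outside $\Omega$, each exterior point gives an approximate quadrature identity for $\Omega$. We show that half spaces are the only Lipschitz epigraphs satisfying the exact identities. The proof slides the epigraph to infinity in two directions, and handles the two operators one after the other. It uses generalized Newtonian potentials \cite{KM} and the Alt--Caffarelli--Friedman formula \cite{ACF}, as in the study of null quadrature domains \cite{CKS}. The same identities, once linearized, give an improvement of flatness. Here we borrow the iteration over all larger scales from \cite{CRS} and the rescaling argument from \cite{Simon}, and no maximum principle is needed. Analyticity follows from the parameter trick of Angenent \cite{Ang}, in a local form similar to that of \cite{KRS}, which replaces the hodograph transform.

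The paper is organized as follows. Section \ref{sect-not} fixes the notation. Section \ref{sect-epi} contains the analysis on an epigraph. In Section \ref{sect-FB}, we prove a regularity theorem for free boundaries of first order systems. The results stated above are derived from it in Section \ref{sect-proof}.

\section{Notations}\label{sect-not}

We write $x=(x',x_3)\in\mR^2\times\mR$ and $\mR^3_\pm=\{\pm x_3>0\}$. Balls of $\mR^3$ and discs of $\mR^2$ are denoted by $B_r$ and $B'_r(z)$, the center being omitted when it is the origin. The H\"older seminorm of exponent $\gamma$ on a set $O$ is $[\,\cdot\,]_{\gamma,O}$. An \emph{epigraph} is a set
$$
G_\varphi=\{x\in\mR^3;\ x_3>\varphi(x')\},\qquad\varphi:\mR^2\to\mR\mbox{ Lipschitz}.
$$
For $\psi$ defined on $\mR^2$, $\psi\,ds$ is the measure $\psi(x')\,dx'$ on the plane $\{x_3=0\}$.

A \emph{symbol} is a smooth, even function $m$ on $\mR^3\setminus\{0\}$, homogeneous of degree $0$, with values in real vectors or matrices. The Fourier multiplier $m(D)$ is the sum of a constant and a principal value convolution. The kernel $k_m$ of the latter is smooth away from $0$, even, homogeneous of degree $-3$, and has mean zero on $\mathbb S^2$. The operator $m(D)$ is bounded on $L^q$ for $1<q<\infty$ \cite{Stein}. We also use the following result \cite[Main Lemma]{MOV}: if $O$ is a bounded $C^{1,\gamma}$ domain and $0<\gamma<1$, then
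\begin{equation}\label{MOV}
v\mapsto m(D)(v\chi_O)\ \mbox{ is bounded from } C^{0,\gamma}(O)\mbox{ to } C^{0,\gamma}(O)\mbox{ and to }C^{0,\gamma}(\mR^3\setminus\bar O).
\end{equation}

Set $K_m=\nabla k_m$. It is homogeneous of degree $-4$, hence integrable at infinity. If $\ell,\ell_1$ are affine functions on $\mR^2$ and $y_3<\ell(y')$, then
\begin{equation}\label{cancel}
\int_{G_\ell}K_m(y-x)\,dx=0,\qquad \int_{\mR^2}K_m\big(y-(x',\ell(x'))\big)\,\ell_1(x')\,dx'=0 .
\end{equation}
Indeed, by the divergence theorem, the first integral is a multiple of the integral of $k_m(y-\cdot)$ over $\partial G_\ell$. By radial projection, this is a multiple of the integral of $k_m$ over a hemisphere, which is zero. The second identity follows by applying the first to $\ell+t\ell_1$ and differentiating at $t=0$.

\section{Analysis on an epigraph}\label{sect-epi}

An epigraph $G$ is called a \emph{global solution} for the symbol $m$ if
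\begin{equation}\label{global}
\int_GK_m(y-x)\,dx=0\quad\mbox{for all }y\notin\bar G .
\end{equation}
For a symmetric positive definite matrix $\sigma$ and $b\in\mR^3$, set
$$
m_{\sigma,b}(\xi)=\frac{b\cdot\xi}{\xi\cdot\sigma\xi}\,\xi .
$$
If $\Gamma_\sigma$ is the fundamental solution of $\dive(\sigma\nabla\,\cdot\,)$, then $K_{m_{\sigma,b}}=\nabla^2\partial_b\Gamma_\sigma$. We say that $m$ \emph{contains} a symbol if the components of the latter are among those of $m$. The structure which the Maxwell equations provide is the following:
\begin{equation}\label{structure}
m\mbox{ contains }\ m_{\sigma_1,b_1}\ \mbox{ and }\ m_{\sigma_2,b_2}+(b_1\cdot\xi)\,n(\xi),\quad\mbox{with $b_1,b_2$ linearly independent},
\end{equation}
where $n$ is smooth away from $0$, odd, and homogeneous of degree $-1$.

We begin with a sign property.

\begin{lemma}\label{lem-sign}
Let $G$ be an epigraph. Let $v\in C(\mR^3)$ vanish outside $G$ and satisfy $\dive(\sigma\nabla v)=0$ in $G$ and $|v(x)|\le C(1+|x|)\log(2+|x|)$. Then $v\ge0$ or $v\le0$.
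\end{lemma}

\begin{proof}
After an affine change of variables, $\sigma=I$, and $v$ vanishes on an open cone with vertex $0$ which occupies a fraction $\tau>0$ of each sphere $\partial B_r$. The functions $v^\pm$ are continuous and subharmonic, and vanish at $0$. Let $s_\pm(r)$ be the fraction of $\partial B_r$ on which $v^\pm>0$, and set $I_\pm(r)=\int_{B_r}|\nabla v^\pm|^2|x|^{-1}dx$. We use the two estimates behind the Alt--Caffarelli--Friedman formula (see \cite{ACF} or \cite[Chapter 12]{CS}):
$$
I_\pm(r)\le C\sup_{B_{2r}}v^2,\qquad rI_\pm'(r)\ge2\gamma_\pm(r)I_\pm(r)\quad\mbox{for a.e. }r .
$$
Here $\gamma_\pm(r)$ is the characteristic constant of $\{v^\pm>0\}\cap\partial B_r$. The Friedland--Hayman inequality \cite{FH} gives $\gamma_\pm\ge2(1-s_\pm)$. Since $s_++s_-\le1-\tau$, the function $r^{-4-4\tau}I_+I_-$ is non-decreasing. It tends to $0$ at infinity by the growth assumption. Hence $I_+I_-\equiv0$, and one of $v^\pm$ vanishes.
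\end{proof}

\begin{lemma}\label{lem-slide}
Let $G$ be a global solution for $m_{\sigma,b}$. After replacing $b$ by $-b$ if necessary, the sets $G+tb$ decrease with $t$. Their limit $G_\infty$ as $t\to+\infty$ is either empty or an epigraph invariant under translations by $\mR b$. If $G_\infty$ is empty or a half space, then $G$ is a half space.
\end{lemma}

\begin{proof}
Write $G=G_\varphi$ and $\chi=\chi_G$. For $|w|>1$, let $Q_w$ be the second order Taylor polynomial of $\Gamma_\sigma(\cdot-w)$ at $0$, and let $Q_w=0$ for $|w|\le 1$. Define
$$
u(x)=\int_G\big(\Gamma_\sigma(x-w)-Q_w(x)\big)\,dw .
$$
Then $u\in C^1(\mR^3)$ and $\dive(\sigma\nabla u)=\chi$. Splitting the integral at $|w|=2|x|$ gives $|\nabla u(x)|\le C(1+|x|)\log(2+|x|)$. Moreover,
$$
\nabla^3u(y)=\int_G\nabla^3\Gamma_\sigma(y-w)\,dw\quad\mbox{for }y\notin\bar G .
$$

By \eqref{global}, $\partial_bu$ agrees with an affine function in the connected set $\mR^3\setminus\bar G$. Let $v$ be the difference of the two. By Lemma \ref{lem-sign}, we may assume that $v\ge0$, changing the sign of $b$ if necessary. Then $v$ is a subsolution in $\mR^3$, so
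\begin{equation}\label{monotone}
\partial_b\chi=\dive(\sigma\nabla v)\ge0 .
\end{equation}
Thus $G+tb$ decreases with $t$. It is the epigraph of $\varphi_t(x')=\varphi(x'-tb')+tb_3$. These functions increase with $t$ and have the same Lipschitz constant. They converge locally uniformly, either to $+\infty$ or to a Lipschitz function, and the limit is invariant under the translations.

Let $y\notin\bar G$. Then $y-tb\notin\bar G$ for $t\ge0$, and $\partial_b\nabla^3u=0$ along this ray. Therefore
$$
\nabla^3u(y)=\nabla^3u(y-tb)=\int_{G+tb}\nabla^3\Gamma_\sigma(y-w)\,dw\ \longrightarrow\ \int_{G_\infty}\nabla^3\Gamma_\sigma(y-w)\,dw .
$$
If $G_\infty$ is empty or a half space, the limit is zero by \eqref{cancel}. Then $G$ is a global solution for $m_{\sigma,e}$ for \emph{every} $e\in\mR^3$. By the argument leading to \eqref{monotone}, each $\partial_e\chi$ has a sign. This means that, for all $e'\in\mR^2$ and $c\in\mR$, the function $c-e'\cdot\nabla\varphi$ is a.e.\ non-negative or a.e.\ non-positive. Hence $\nabla\varphi$ is constant.
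\end{proof}

Note that a non-empty $G_\infty$ inherits every translation invariance of $G$. By dominated convergence, it is also a global solution for every symbol for which $G$ is one.

We call a slope $p\in\mR^2$ \emph{admissible} for $m$ if
\begin{enumerate}
\item[(A1)] $m$ is non-constant on every two-dimensional subspace containing $(-p,1)$;
\item[(A2)] every global solution $G_\varphi$ with $\varphi(x')=p\cdot x'+o(|x'|)$ at infinity is a half space.
\end{enumerate}
Here is the main result of this section.

\begin{proposition}\label{pro-Liouville}
\begin{enumerate}
\item[a)] If $m$ satisfies \eqref{structure}, then every global solution is a half space and every slope is admissible.
\item[b)] If $m$ contains $m_{\sigma,b}$ and $b\cdot(-p,1)\ne0$, then $p$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $m_{\sigma,b}(\xi)$ is parallel to $\xi$, it is constant on a two-dimensional subspace $\Pi$ only if it vanishes there, i.e., only if $b\perp\Pi$. This gives (A1) in case b). In case a), if $b_1\perp\Pi$, then $b_2\not\perp\Pi$, and the second symbol in \eqref{structure} equals $m_{\sigma_2,b_2}$ on $\Pi$. So (A1) holds in this case too.

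Let $G_\varphi$ be as in (A2), in case b). In the proof of Lemma \ref{lem-slide} we then have $\varphi_t(0)=t\,b\cdot(-p,1)+o(t)$, which is unbounded. Hence $G_\infty$ is empty, and $G_\varphi$ is a half space.

Let now $G$ be a global solution in case a). Apply Lemma \ref{lem-slide} with $(\sigma_1,b_1)$, and call the limit $G'$. We may assume that $G'$ is not empty, and it suffices to show that it is a half space. The set $G'$ is a global solution for $m$ and is invariant along $b_1$. The kernel $K$ associated with $(b_1\cdot\xi)n(\xi)$ is the derivative along $b_1$ of a function homogeneous of degree $-3$. For $y\notin\bar G'$, the integral of $K(y-\cdot)$ over each line in $G'$ parallel to $b_1$ is thus zero. Hence $G'$ is a global solution for $m_{\sigma_2,b_2}$. Apply Lemma \ref{lem-slide} to $G'$ with $(\sigma_2,b_2)$. The new limit is empty or invariant along both $b_1$ and $b_2$, and in the latter case it is a half space. So $G'$ is a half space.
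\end{proof}

We turn to the linearization of \eqref{global} at a half space.

\begin{lemma}\label{lem-linear}
Let $p$ satisfy {\rm(A1)} and $0<\gamma<1$. Let $\psi\in C(\mR^2)$ satisfy $|\psi(x')|\le C(1+|x'|)^{1+\gamma}$ and
\begin{equation}\label{linear}
\int_{\mR^2}K_m\big(y-(x',p\cdot x')\big)\,\psi(x')\,dx'=0\quad\mbox{whenever }y_3<p\cdot y' .
\end{equation}
Then $\psi$ is affine.
\end{lemma}

\begin{proof}
After a rotation, $p=0$. For $s\neq0$, the Fourier transform of $k_m(\cdot,s)$ is smooth for $\xi'\ne0$. It equals
$$
\kappa(\xi',s)=\frac1{2\pi}\int_\mR\big(m(\xi',t)-m(e_3)\big)e^{its}\,dt,\qquad e_3=(0,0,1),
$$
where $m(\xi',\cdot)-m(e_3)\in L^2(\mR)$. Fix $\xi'_0\ne0$ and suppose that $\kappa(\xi_0',s)=0$ for all $s<0$. Since $m$ is real, the same holds for $s>0$, so $m(\xi'_0,\cdot)$ is constant. By homogeneity and evenness, $m$ is then constant on the span of $(\xi_0',0)$ and $e_3$, contrary to (A1).

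Hence there are $s<0$ and a scalar component $k$ of $\nabla_{x'}k_m(\cdot,s)$ with $\hat k(\xi_0')\ne0$. The function $(1+|x'|)^{1+\gamma}k$ is integrable, and $k*\psi=0$ by \eqref{linear}. If $\hat\theta\in C^\infty_c$ is supported close to $\xi_0'$, then $\theta=\rho*k$ for a Schwartz function $\rho$, and so $\theta*\psi=0$. Thus $\hat\psi$ is supported at the origin. So $\psi$ is a polynomial, of degree at most one by the growth bound.
\end{proof}

\begin{corollary}\label{cor-Schauder}
Let $p=0$ satisfy {\rm(A1)} and $0<\gamma<1$. For compactly supported $\psi\in C^{1,\gamma}(\mR^2)$,
$$
[\nabla\psi]_{\gamma,\mR^2}\le C\,[m(D)(\psi\,ds)]_{\gamma,\mR^3_-}.
$$
\end{corollary}

\begin{proof}
Otherwise there are $\psi_n$ with $[\nabla\psi_n]_{\gamma,\mR^2}=1$ such that $V_n=m(D)(\psi_n\,ds)$ satisfies $[V_n]_{\gamma,\mR^3_-}\to0$. The two seminorms scale in the same way. After translation and dilation, we may thus assume that $|\nabla\psi_n(z_n)-\nabla\psi_n(0)|\ge1/2$ with $|z_n|=1$. Subtract from $\psi_n$ its first order Taylor polynomial at $0$. A subsequence then converges in $C^1_{loc}$ to a non-affine function $\psi$, and all these functions are bounded by $|x'|^{1+\gamma}$. By \eqref{cancel}, the subtraction does not change $\nabla V_n(y)=\int K_m(y-(x',0))\psi_n(x')\,dx'$ in $\mR^3_-$. Since $\nabla V_n\to0$ there in the sense of distributions, $\psi$ satisfies \eqref{linear}. This contradicts Lemma \ref{lem-linear}.
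\end{proof}

\section{Free boundaries of first order systems}\label{sect-FB}

Let $G=G_\varphi$ be an epigraph with $\varphi(0)=0$, and set $\chi=\chi_G$. In a ball $B$ centered at $0$, consider a real vector-valued function $U\in L^2(B)$ such that
\begin{equation}\label{S}
\sum_{j=1}^3\partial_j\big(A_jU+a_j\chi\big)=A_0U+a_0\chi\ \mbox{ in }B,\qquad U=0\ \mbox{ in }B\setminus G .
\end{equation}
Here $A_0,\dots,A_3$ are real rectangular matrices and $a_0,\dots,a_3$ are real vectors, all of class $C^{0,\alpha}(B)$. We assume that, for $x\in B$ and $\xi\ne0$,
\begin{equation}\label{S-ell}
A(x,\xi):=\sum_{j=1}^3\xi_jA_j(x)\ \mbox{ is injective},\qquad \sum_{j=1}^3\xi_ja_j(x)=A(x,\xi)\,m_x(\xi)
\end{equation}
for some vector $m_x(\xi)$. Then $m_x$ is a symbol, which depends continuously on $x$ together with all its $\xi$-derivatives. We write $m=m_0$. A \emph{blow-up} of $\varphi$ is a locally uniform limit of $\varphi(r_n\,\cdot\,)/r_n$ with $r_n\to0$.

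\begin{proposition}\label{pro-FB}
Let $0<\beta<\alpha<1$.
\begin{enumerate}
\item[a)] The epigraph of every blow-up of $\varphi$ is a global solution for $m$.
\item[b)] If some blow-up equals $p\cdot x'$ with $p$ admissible for $m$, then $\varphi$ is $C^{1,\beta}$ near $0$.
\item[c)] If, in addition, the coefficients of \eqref{S} are $C^\infty$ (resp.\ analytic), then so is $\varphi$ near $0$.
\end{enumerate}
\end{proposition}

The rest of this section is devoted to the proof.

\subsection{An approximate quadrature identity}

Let $A^\dagger=(A^TA)^{-1}A^T$. For $y\in B$, let $T_j^y$ ($j=1,2,3$) and $T_0^y$ be the Fourier multipliers associated with $\xi_jA^\dagger(y,\xi)$ and $-iA^\dagger(y,\xi)$. The former are symbols in the sense of Section \ref{sect-not}. The kernel of $T_0^y$ is smooth away from $0$ and homogeneous of degree $-2$. By \eqref{S-ell},
$$
\sum_{j=1}^3T^y_jA_j(y)=I,\qquad \sum_{j=1}^3T_j^ya_j(y)=m_y(D).
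$$
Multiplying \eqref{S} by $\eta\in C_c^\infty(B)$ and taking the Fourier transform, we obtain
\begin{equation}\label{rep}
\eta U=\sum_{j=1}^3T_j^y\Big[\big(A_j(y)-A_j\big)\eta U-a_j\eta\chi\Big]+T_0^yR,
\end{equation}
where $R=\eta(A_0U+a_0\chi)+\sum_j\partial_j\eta\,(A_jU+a_j\chi)$.

\begin{lemma}\label{lem-Q}
For every $q<\infty$, $U$ belongs to $L^q$ in a neighborhood of $0$. Moreover, for $y\notin\bar G$ close to $0$,
\begin{equation}\label{Q}
\Big|\int_GK_{m_y}(y-x)\,dx\Big|\le C\dist(y,G)^{\beta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Take $y=0$ in \eqref{rep}, and let $\eta$ be supported in a small ball $B_r$. The operator
\begin{equation}\label{small}
w\mapsto\sum_{j=1}^3T^0_j\big[\tilde\eta\,(A_j(0)-A_j)w\big],
\end{equation}
where $\tilde\eta$ is a standard cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$, has norm less than one on $L^2$ and on $L^q$ if $r$ is small. Since $R\in L^2$ has compact support, $T_0^0R\in L^2\cap L^6$. A Neumann series with $q=6$ gives $U\in L^6$ near $0$. Repeating the argument with $R\in L^6$ gives $U\in L^q$ near $0$, for any given finite $q$.

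Choose $q$ with $3/q=\alpha-\beta$. Fix $\eta$, equal to $1$ near $0$, such that $U\in L^q$ on its support. Let $y\notin\bar G$ be close to $0$, and write $a_j=a_j(y)+(a_j-a_j(y))$ in \eqref{rep}. The left side of \eqref{rep}, and all the functions to which the multipliers are applied, vanish near $y$. Taking the gradient at $y$, we get
$$
\Big|\int_GK_{m_y}(y-x)\eta(x)\,dx\Big|\le C\int_{G\cap\operatorname{supp}\eta}|y-x|^{\alpha-4}\big(|U|+1\big)\,dx\le C\dist(y,G)^{\alpha-1-3/q},
$$
by H\"older's inequality. The contribution of $1-\eta$ to the integral in \eqref{Q} is bounded.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $z_n\to0$, $r_n\to0$, $p_n\to p$, and $0<\delta_n\to\delta\in[0,\infty)$, with $r_n^\beta/\delta_n\to0$. Assume that the functions
\begin{equation}\label{psin}
\psi_n(x')=\frac{\varphi(z_n+r_nx')-\varphi(z_n)-r_np_n\cdot x'}{r_n\delta_n}
\end{equation}
satisfy $|\psi_n(x')|\le C(1+|x'|)^{1+\beta}$ and converge locally uniformly to $\psi$. If $\delta>0$, then the epigraph of $p\cdot x'+\delta\psi$ is a global solution for $m$. If $\delta=0$, then $\psi$ satisfies \eqref{linear}.
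\end{lemma}

\begin{proof}
Let $G_n$ be the epigraph of $p_n\cdot x'+\delta_n\psi_n$. Fix $y$ strictly below the graph of $p\cdot x'+\delta\psi$. Let $K_n$ be the kernel $K_{m_{y_n}}$ with $y_n=(z_n,\varphi(z_n))+r_ny$. Then $K_n\to K_m$ uniformly on $\mathbb S^2$. By \eqref{Q} and scaling,
$$
\Big|\int_{G_n}K_n(y-x)\,dx\Big|\le C_y\,r_n^\beta\quad\mbox{for large }n .
$$
If $\delta>0$, we pass to the limit directly. If $\delta=0$, we subtract the integral over $\{x_3>p_n\cdot x'\}$, which vanishes by \eqref{cancel}, and find
$$
\int_{\mR^2}\frac1{\delta_n}\int_{p_n\cdot x'}^{p_n\cdot x'+\delta_n\psi_n(x')}K_n(y-x)\,dx_3\,dx'\ \longrightarrow\ 0 .
$$
For large $n$, the integrand is bounded by $C_y(1+|x'|)^{\beta-3}$. Dominated convergence gives \eqref{linear}.
\end{proof}

Part a) of Proposition \ref{pro-FB} is the case $z_n=0$, $p_n=0$, $\delta_n=1$.

\subsection{Improvement of flatness}

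We measure flatness by the scale invariant quantity
$$
N(z,r,p)=r^{-1/2}\,[\varphi-p\cdot x']_{1/2,\,B'_r(z)} .
$$
By the triangle inequality,
\begin{equation}\label{slopes}
|p-\tilde p|\le N(z,r,p)+N(z,r/2,\tilde p).
\end{equation}

\begin{lemma}\label{lem-improve}
Let $p$ be admissible for $m$. There exists $\delta_*>0$ with the following property. Assume that $0<\delta\le\delta_*$, $|z|\le\delta_*$, $r^\beta\le\delta_*\delta$, and that there are slopes $p^0,p^1,\dots$ with
$$
|p^0-p|\le\delta_*,\qquad N(z,2^jr,p^j)\le2^{j\beta}\delta\quad\mbox{for all }j\ge0 .
$$
Then $N(z,r/2,\tilde p)\le2^{-\beta}\delta$ for some slope $\tilde p$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for $\delta_*=1/n$, with data $\delta_n$, $z_n$, $r_n$, and $p^0=p_n$. Define $\psi_n$ by \eqref{psin}. Summing \eqref{slopes} over dyadic scales gives
\begin{equation}\label{growth}
\psi_n(0)=0,\qquad[\psi_n]_{1/2,\,B'_\rho}\le C\rho^{1/2+\beta}\quad\mbox{for }\rho\ge1 .
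\end{equation}
A subsequence converges locally uniformly. By Lemmas \ref{lem-limit} and \ref{lem-linear}, the limit is a linear function $p'\cdot x'$. Replacing $p_n$ by $p_n+\delta_np'$, we may assume that $\psi_n\to0$, and \eqref{growth} still holds.

Since the conclusion fails for $\tilde p=p_n$, there are $x_n,\tilde x_n\in B'_{1/2}$ such that
$$
|\psi_n(\tilde x_n)-\psi_n(x_n)|\ge s_n^{1/2}/4,\qquad s_n=|\tilde x_n-x_n|>0 .
$$
Necessarily $s_n\to0$. Set
$$
\tilde\psi_n(x')=s_n^{-1/2}\big(\psi_n(x_n+s_nx')-\psi_n(x_n)\big).
$$
This function is of the form \eqref{psin}, with center $z_n+r_nx_n$, radius $\tilde r_n=r_ns_n$, and amplitude $\tilde\delta_n=\delta_ns_n^{-1/2}$. The Lipschitz constant of $\psi_n$ is at most $C/\delta_n$, so $s_n^{1/2}/4\le Cs_n/\delta_n$. Thus $\tilde\delta_n$ is bounded. Also $\tilde r_n^\beta/\tilde\delta_n\le r_n^\beta/\delta_n\to0$. By \eqref{growth},
$$
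\tilde\psi_n(0)=0,\qquad[\tilde\psi_n]_{1/2,\,B'_\rho}\le C(1+s_n\rho)^{1/2+\beta}.
$$
Along a subsequence, $\tilde\delta_n\to\tilde\delta$ and $\tilde\psi_n\to\tilde\psi$ locally uniformly. We have $|\tilde\psi(x')|\le C|x'|^{1/2}$, and $|\tilde\psi|\ge1/4$ at some point of the unit circle. In particular, $\tilde\psi$ is not affine. We apply Lemma \ref{lem-limit} once more. If $\tilde\delta=0$, we contradict Lemma \ref{lem-linear}. If $\tilde\delta>0$, we contradict (A2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-FB} b)]
Let $\varphi(r_n\,\cdot\,)/r_n\to p\cdot x'$. By the Lipschitz bound, the convergence also holds in $C^{0,1/2}_{loc}$, and $N(z,r,p)$ is bounded uniformly in $z$ and $r$. Fix $\delta>0$ with $2\delta\sum_{j\ge0}2^{-j\beta}\le\delta_*$. For $r=r_n$ with $n$ large, the hypotheses of Lemma \ref{lem-improve} then hold for all $|z|\le r$, with $p^j=p$ for all $j$. Indeed, only finitely many $j$ have to be checked, and for those we use the convergence.

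We apply the lemma repeatedly, replacing $(r,\delta)$ by $(r/2,2^{-\beta}\delta)$ at each step. The ratio $r^\beta/\delta$ does not change. By \eqref{slopes} and the choice of $\delta$, the slopes stay within $\delta_*$ of $p$. Hence $\inf_{\tilde p}N(z,s,\tilde p)\le Cs^\beta$ for all $|z|\le r$ and $s\le r$. So $\varphi$ differs from an affine function by at most $Cs^{1+\beta}$ on each such disc $B'_s(z)$. By Campanato's criterion, $\varphi$ is $C^{1,\beta}$ near $0$.
\end{proof}

\subsection{Higher regularity}

We need a form of the implicit function theorem for overdetermined equations.

\begin{lemma}\label{lem-IFT}
Let $\cX,\cY$ be Banach spaces. Let $\cF$ be a $C^\infty$ (resp.\ analytic) map from a neighborhood of $0$ in $\cX\times\mR^2$ to $\cY$, with $\|\partial_X\cF(0,0)v\|\ge c\|v\|$ for some $c>0$ and all $v\in\cX$. If $\lambda\mapsto X(\lambda)$ is continuous, $X(0)=0$, and $\cF(X(\lambda),\lambda)=0$, then $X$ is $C^\infty$ (resp.\ analytic) near $0$.
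\end{lemma}

\begin{proof}
For small $\lambda$, the operator $L_\lambda=\partial_X\cF(X(\lambda),\lambda)$ is bounded below by $c/2$. With $\Delta=X(\lambda+h)-X(\lambda)$, Taylor's formula gives
$$
L_\lambda\Delta+\partial_\lambda\cF\,h=O(\|\Delta\|^2+|h|^2).
$$
Hence $\Delta=O(|h|)$, and the difference quotients of $X$ satisfy the Cauchy criterion. So $X$ has partial derivatives, which satisfy $L_\lambda\partial_iX+\partial_{\lambda_i}\cF=0$ and are therefore continuous. The triple $(X,\partial_1X,\partial_2X)$ is a continuous solution of a smooth equation whose linearization is triangular with diagonal $L_\lambda$, hence bounded below. By induction, $X$ is $C^\infty$.

In the analytic case, $\cF(X(\lambda)+v,\lambda+h)-L_\lambda v$ is majorized, uniformly for small $\lambda$, by a convergent power series $\Phi(s,t)$ in $s=\|v\|$ and $t=|h|$. This series has non-negative coefficients, and $\Phi(0,0)=\partial_s\Phi(0,0)=0$. Let $s(t)$ be the analytic solution of $cs/2=\Phi(s,t)$ with $s(0)=0$. For $|h|=1$, induction on the order shows that the Taylor coefficients of $t\mapsto X(\lambda+th)-X(\lambda)$ are bounded in norm by those of $s(t)$. These bounds are uniform in $\lambda$ and $h$, so $X$ is analytic.
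\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-FB} c)]
By b), $\varphi$ is $C^{1,\beta}$ near $0$, and $\nabla\varphi(0)=p$. A rotation preserves the form of \eqref{S} and \eqref{S-ell}. We may therefore assume that $\nabla\varphi(0)=0$, that $\varphi\in C^{1,\beta}(\mR^2)$, and that the slope $0$ satisfies (A1). We write $T_j=T_j^0$.

\smallskip
\emph{Step 1: $U$ is $C^{0,\beta}$ up to the boundary.} Let $O$ be a bounded $C^{1,\beta}$ domain which coincides with $G$ near $0$. The function $\tilde\eta(A_j(0)-A_j)$ has $C^{0,\beta}$ norm $O(r^{1-\beta})$. By \eqref{MOV}, the operator \eqref{small} has norm less than one on both $L^2(O)$ and $C^{0,\beta}(O)$ for small $r$. The other terms on the right side of \eqref{rep} belong to $C^{0,\beta}(O)$, by \eqref{MOV} and because $R\in L^q$ with $q$ large. Hence $\eta U\in C^{0,\beta}(O)$.

Set $F_j=A_j(0)U(0)+a_j(0)$. We dilate the variables, replacing $U$, $\varphi$, $A_j$, $a_j$ ($j\geq 1$), $A_0$, $a_0$ by
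$$
U(r\,\cdot\,),\quad\varphi(r\,\cdot\,)/r,\quad A_j(r\,\cdot\,),\quad a_j(r\,\cdot\,),\quad rA_0(r\,\cdot\,),\quad ra_0(r\,\cdot\,).
$$
As $r\to0$, on every bounded set, $\varphi\to0$ in $C^{1,\beta}$ and $U|_G\to U(0)$ in $C^{0,\beta}$. The coefficients $A_j,a_j$ tend to their values at $0$, and $A_0,a_0$ tend to zero, with all derivatives. In the limit, \eqref{S} becomes $\sum_j\partial_j(F_j\chi_+)=0$ with $\chi_+=\chi_{\mR^3_+}$. Thus $F_3=0$.

\smallskip
\emph{Step 2: a family of flattening maps.} Fix $0<\gamma<\beta$ and $Q=\bar B'_1\times[0,1]$. Let $\cX$ be the space of pairs $(w,\psi)\in C^{0,\gamma}(\overline{\mR^3_+})\times C^{1,\gamma}(\mR^2)$, with $w$ supported in $Q$ and $\psi$ supported in $\bar B_1'$. Let $\cY=C^{0,\gamma}(\mR^3_+)\times C^{0,\gamma}(\mR^3_-)$. Choose $\theta\in C_c^\infty(B_1')$ and $\zeta\in C_c^\infty(-1,1)$, both equal to $1$ near the origin. For $\lambda\in\mR^2$, define
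$$
\Psi_{\psi,\lambda}(y)=\big(y'+\theta(y')\zeta(y_3)\lambda,\ \ y_3+\varphi(y')+\zeta(y_3)\psi(y')\big),\qquad u=U\circ\Psi_{0,0}.
$$
With $\Psi=\Psi_{\psi,\lambda}$, and $\adj$ denoting the adjugate matrix, set
\begin{align*}
N_l(w,\psi,\lambda)&=\chi_+\sum_{j=1}^3(\adj\nabla\Psi)_{lj}\big[A_j(\Psi)(u+w)+a_j(\Psi)\big],\qquad l=1,2,3,\\
N_0(w,\psi,\lambda)&=\chi_+\det\nabla\Psi\,\big[A_0(\Psi)(u+w)+a_0(\Psi)\big].
\end{align*}
For small $r$, these are defined in a neighborhood of $Q$. The differences $\tilde N_l=N_l-N_l(0,0,0)$ are supported in $Q$, and we extend them by zero. Define
$$
\cF(w,\psi,\lambda)=\sum_{l=1}^3T_l\tilde N_l-T_0\tilde N_0 .
$$
By \eqref{MOV}, $\cF$ maps a neighborhood of $0$ in $\cX\times\mR^2$ to $\cY$. It is $C^\infty$ (resp.\ analytic). Indeed, it is built from bounded linear maps, products in the algebra $C^{0,\gamma}$, and composition on the left with the smooth (resp.\ analytic) coefficients.

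For small $\lambda$, put
$$
\psi_\lambda(y')=\varphi(y'+\theta(y')\lambda)-\varphi(y'),\qquad w_\lambda=U\circ\Psi_{\psi_\lambda,\lambda}-u .
$$
The map $\Psi_{\psi_\lambda,\lambda}$ is a $C^1$ diffeomorphism of $\mR^3$ which takes $\mR^3_+$ onto $G$. Changing variables in the weak form of \eqref{S} gives $\sum_l\partial_lN_l=N_0$ at $(w_\lambda,\psi_\lambda,\lambda)$, in a neighborhood of $Q$ in $\mR^3$. Subtracting the case $\lambda=0$ and taking the Fourier transform, we obtain
$$
\cF(w_\lambda,\psi_\lambda,\lambda)=0 .
$$
The pair $(w_\lambda,\psi_\lambda)$ is bounded in $C^{0,\beta}\times C^{1,\beta}$ and continuous in $\lambda$ for the uniform norm. Hence it is continuous in $\cX$, and it vanishes for $\lambda=0$.

\smallskip
\emph{Step 3: the linearization.} For $\lambda=0$, the derivative of $\adj\nabla\Psi$ in the direction $\psi$ is $\partial_3v\,I-e_3\otimes\nabla v$, where $v=\zeta(y_3)\psi(y')$. By Step 1, as $r\to0$, the derivative $\partial_{(w,\psi)}\cF(0)$ converges in operator norm to
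$$
\cL(w,\psi)=\sum_{l=1}^3T_l\Big[\chi_+\Big(A_l(0)w+F_l\,\partial_3v-\delta_{l3}\sum_{j=1}^3F_j\,\partial_jv\Big)\Big].
$$
Since $F_3=0$, we have
$$
\sum_{l=1}^3\partial_l\Big[\chi_+\Big(F_l\,\partial_3v-\delta_{l3}\sum_{j=1}^3F_j\,\partial_jv\Big)\Big]=-\sum_{j=1}^3F_j\,\partial_j(\psi\,ds).
$$
Moreover, $A^\dagger(0,\xi)\sum_j\xi_jF_j=U(0)+m(\xi)$. Therefore
$$
\cL(w,\psi)=\chi_+w-m(D)(\psi\,ds)\quad\mbox{in }\mR^3_+\cup\mR^3_- .
$$
Corollary \ref{cor-Schauder}, applied in $\mR^3_-$, gives $\|\psi\|_{C^{1,\gamma}}\le C\|\cL(w,\psi)\|_\cY$. Since $\cL$ is bounded and $\chi_+w=\cL(w,\psi)-\cL(0,\psi)$, the same bound holds for $w$. So $\cL$ is bounded below, and so is $\partial_{(w,\psi)}\cF(0)$ for small $r$. By Lemma \ref{lem-IFT}, the function $\varphi(\lambda)=\psi_\lambda(0)$ is $C^\infty$ (resp.\ analytic) near $0$. The proof is complete.
\end{proof}

\section{Proof of the main results}\label{sect-proof}

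\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose coordinates in which $x_0=0$ and $\Omega\cap B=G_\varphi\cap B$ for a small ball $B$, and set $\chi=\chi_{G_\varphi}$. Replace $\eps,\mu,P,M$ by their extensions to $B$. We may take $\eps$ and $\mu$ symmetric and positive definite there. Extend $\mathrm E=E-\hE$ and $\mathrm H=H-\hH$ by zero outside $\Omega$. By \eqref{sys} and \eqref{bdry},
$$
\nabla\times\mathrm E=i\omega(\mu\mathrm H+M\chi),\qquad\nabla\times\mathrm H=-i\omega(\eps\mathrm E+P\chi)\quad\mbox{in }B .
$$
Consequently, each of the two real quadruples
$$
(e,h,g,f)=(\Re\mathrm E,-\Im\mathrm H,\Re P,-\Im M),\qquad(e,h,g,f)=(\Im\mathrm E,\Re\mathrm H,\Im P,\Re M)
$$
satisfies, in $B$,
\begin{align}
\nabla\times e&=\omega(\mu h+f\chi),&\dive(\eps e+g\chi)&=0,\label{eq-e}\\
\nabla\times h&=\omega(\eps e+g\chi),&\dive(\mu h+f\chi)&=0.\label{eq-h}
\end{align}

\smallskip
\emph{Conditions {\rm i)} and {\rm iii)}.} Let $U$ consist of the two pairs $(e,h)$. Then \eqref{eq-e} and \eqref{eq-h} form a system of the type \eqref{S}. The matrix $A(x,\xi)$ is block diagonal, with injective blocks $e\mapsto(\xi\times e,\xi\cdot\eps e)$ and $h\mapsto(\xi\times h,\xi\cdot\mu h)$. Condition \eqref{S-ell} holds, and $m_x$ consists of the symbols $m_{\eps(x),g(x)}$ and $m_{\mu(x),f(x)}$ for the two quadruples.

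Under i), $m$ satisfies \eqref{structure} with $n=0$. A blow-up of $\varphi$ exists by the Arzel\`a--Ascoli theorem. By Propositions \ref{pro-FB} a) and \ref{pro-Liouville} a), it is linear with an admissible slope. Under iii), the blow-up is $\nabla\varphi(0)\cdot x'$, and this slope is admissible by Proposition \ref{pro-Liouville} b). In both cases, Proposition \ref{pro-FB} gives the conclusion.

\smallskip
\emph{Condition {\rm ii)}.} Choose a quadruple with $g(0)\ne0$. Since $f\cdot\nu=0$ a.e., the second equation in \eqref{eq-h} reads
$$
\dive(\mu h)+c\chi=0,\qquad c=\dive f\in C^{0,\alpha}.
$$
Thus $\nabla\times h$ and $\dive(\mu h)$ are in $L^2$. As $\mu$ is $C^1$, it follows that $h\in H^1_{loc}(B)$. Shrink $B$, and set $Z_l=\partial_lh$ and $U=(e,h,Z_1,Z_2,Z_3)$. This function vanishes outside $\Omega$. It satisfies \eqref{eq-e} and, for $l=1,2,3$,
$$
\partial_lh=Z_l,\qquad\nabla\times Z_l-\omega\,\partial_l(\eps e+g\chi)=0,\qquad\dive\big(\mu Z_l+(\partial_l\mu)h\big)+\partial_l(c\chi)=0 .
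$$
This is again a system of the type \eqref{S}. Its principal part is triangular with injective diagonal blocks. Recall that, for $k\perp\xi$, the equations $\xi\times w=k$ and $\xi\cdot\mu w=c$ have the solution $w=(k\times\mu\xi+c\,\xi)/(\xi\cdot\mu\xi)$. Since $\eps\,m_{\eps,g}(\xi)-g$ is orthogonal to $\xi$, condition \eqref{S-ell} holds. The components of $m_x$ which correspond to $e$, $h$, and $Z_l$ are
$$
m_{\eps,g}(\xi),\qquad0,\qquad\xi_l\,\frac{S\xi}{\xi\cdot\mu\xi}+\omega\,(g\cdot\xi)\,\xi_l\,\frac{\eps\xi\times\mu\xi}{(\xi\cdot\eps\xi)(\xi\cdot\mu\xi)},
$$
where $S\xi=c\,\xi-\omega\,g\times\mu\xi$ and all coefficients are evaluated at $x$.

At $x=0$, the matrix $S$ has rank at least two. This is clear if $c=0$. If $c\ne0$, then $\mu\xi\cdot S\xi=c\,\xi\cdot\mu\xi\ne0$ for $\xi\neq0$. So some row of $S$, say the $i$-th, is linearly independent of $b_1=g(0)$; call it $b_2$. The $i$-th components of the last expression, for $l=1,2,3$, form a symbol $m_{\mu(0),b_2}+(b_1\cdot\xi)n(\xi)$. Thus \eqref{structure} holds, and we conclude as under i).
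\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-plane}]
Let $x_0\in\partial\Omega$. Since $\eps(x_0)-I$ is invertible, $P(x_0)\ne0$. In case b), condition ii) holds. If $E_0$ is not a multiple of a real vector, then the real and imaginary parts of $\hE(x_0)$ are independent, and so are those of $P(x_0)$. Then i) holds. In the remaining part of case a), $P(x_0)$ and $M(x_0)$ are non-zero multiples of two orthogonal real unit vectors, and i) holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
Let $B$ be a small ball centered on $\partial\Omega$, and let $\Sigma=\partial\Omega\cap B$. We show that $\Sigma$ contains a point near which it is $C^\infty$ (resp.\ analytic). Besides the assumptions on the coefficients, we only use \eqref{sys} and \eqref{bdry} in $B$, and the fact that $\hE$ is analytic and not identically zero in $B$.

Suppose first that $\hE=0$ on $\Sigma$. Let $F\not\equiv0$ be the real or imaginary part of a component of $\hE$. Let $n\ge1$ be the least order of vanishing of $F$ at a point of $\Sigma$, attained at $x_1$. Some derivative of $F$ of order $n-1$ vanishes on $\Sigma$ and has non-zero gradient at $x_1$. Near $x_1$, $\Sigma$ is thus contained in an analytic surface, and it coincides with this surface by invariance of domain.

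Otherwise, $P\ne0$ on a non-empty relatively open set $\Sigma'\subset\Sigma$. If $M\cdot\nu=0$ a.e.\ on $\Sigma'$, then condition ii) holds at every point of $\Sigma'$. If not, by Rademacher's theorem, condition iii) holds at some point of $\Sigma'$. In both cases Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-unique}]
Let $(E_j,H_j)$ be the two total fields, and let $W$ be the unbounded component of $\mR^3\setminus(\bar\Omega_1\cup\bar\Omega_2)$. By Rellich's lemma, the two fields agree in $W$. If $\partial W\subset\bar\Omega_1\cap\bar\Omega_2$, then $W$ is open and closed in each of the connected sets $\mR^3\setminus\bar\Omega_j$, and so $\Omega_1=\Omega_2$.

Otherwise we may assume that there is $x_0\in\partial W\setminus\bar\Omega_2$. Then $x_0\in\partial\Omega_1$. Since $\Omega_1$ is Lipschitz, $B\setminus\bar\Omega_1\subset W$ for a small ball $B$ centered at $x_0$. In $B$, the field $(E_2,H_2)$ solves the vacuum equations. It is not identically zero there, because it is analytic in $\mR^3\setminus\bar\Omega_2$ and asymptotic to a plane wave at infinity. So \eqref{sys} and \eqref{bdry} hold in $B$ for the first medium, with $(E,H,\hE,\hH)=(E_1,H_1,E_2,H_2)$. By the proof of Theorem \ref{thm-dense}, $\partial\Omega_1$ is analytic near some point, a contradiction.
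\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-sharp}]
a) Let $-\Delta v=1$ in $\Omega$ and $v=0$ on $\partial\Omega$. Then $v$ is $C^\infty$ (resp.\ analytic) on $\bar\Omega$, and $\nabla v\ne0$ on $\partial\Omega$ by Hopf's lemma. For small $\tau>0$, the map $\Phi(x)=x+\tau v\nabla v$ is a diffeomorphism of $\bar\Omega$ which fixes each point of $\partial\Omega$. Set
$$
\eps=\mu=\frac{\nabla\Phi\,\nabla\Phi^T}{\det\nabla\Phi}\circ\Phi^{-1},\qquad(E,H)=\big(\nabla\Phi^{-T}\hE,\ \nabla\Phi^{-T}\hH\big)\circ\Phi^{-1}.
$$
By the invariance of Maxwell's equations under changes of variables, \eqref{sys} and \eqref{bdry} hold for every incident field. On $\partial\Omega$, the eigenvalues of $\eps$ are $s$, $s^{-1}$, $s^{-1}$, where $s=1+\tau|\nabla v|^2>1$.

b) Take $\omega=\sqrt2$ and
$$
\hE=(0,\,0,\,\sin x_1\sin x_2),\qquad\hH=\frac1{i\omega}(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0).
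$$
This is an incident field with $\hE\times\nu=0$ and $\hH\cdot\nu=0$ on the boundary of the cube. Hence $(E,H)=(\hE/2,\hH)$ satisfies \eqref{sys} and \eqref{bdry}. Here $P=\hE$ and $M=-\hH/2$. At the edge point $(\pi/2,0,0)$, we have $P=0$ and $M\ne0$.
\end{proof}

\end{document}
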